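\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pnorm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\DT}{\mathrm{DT}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Limit theorems for the cube method]{Balanced Sampling by the Cube Method: Limit Theorems and Applications}
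\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cube method is the standard way of drawing a balanced sample, but a central limit theorem for a general set of balancing variables has been lacking. We prove one for the algorithm used in practice, the fast flight phase run on a randomly ordered list. The theorem is design-based. It allows unequal inclusion probabilities and any fixed number of continuous or integer-valued balancing variables, and it assumes no model for the study variable. The limiting variance is determined by the invariant law of the Markov chain formed by the undecided units, and the main step is to prove that this law is unique. The variance is in general not the Deville--Till\'e residual variance: it can be larger by a factor close to $4/3$, or smaller by a factor exponential in the number of balancing variables. We give a consistent estimator of it, and we prove a Donsker theorem for the Horvitz--Thompson empirical process.
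\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A sample is balanced if its Horvitz--Thompson estimates reproduce the known totals of some auxiliary variables. The cube method of Deville and Till\'e \cite{DT04} draws such a sample, up to a rounding error, with prescribed inclusion probabilities. It is used by national statistical institutes, for instance in the French census; see \cite{Til11}. It is normally run in the fast form of Chauvet and Till\'e \cite{CT06}, which passes once through the list of units, and the list is commonly put in random order first. Confidence intervals are then computed from a normal approximation and the residual variance formula of \cite{DT05}.

The general theory of Horvitz--Thompson empirical processes does not justify this practice. Han and Wellner \cite{HW21} proposed to deduce uniform limit theorems from finite-dimensional ones. Popov \cite{Pop26} showed that the deduction needs a further hypothesis on the design, and that sub-Gaussian sampling weights suffice. In both papers finite-dimensional convergence is an input, and for the cube method this input is missing. Consistency is known \cite{Cha14}. The closest distributional results fall into three groups.
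\begin{enumerate}
\item Normal limits are known for samples obtained by conditioning a simple design on its size or on approximate balance \cite{Haj64,Ful09}. The formula of \cite{DT05} comes from treating the cube sample as if it were a Poisson sample conditioned on balance.
\item Chauvet \cite{Cha15} proved central limit theorems for ordered pivotal sampling, which is the cube method with the sample size as its only constraint. He left the case of arbitrary auxiliary variables open. Normal limits are also known for the Gram--Schmidt walk \cite{HSSZ24,CDG23}, a different algorithm that trades some balance for robustness.
\item Davezies, Hollard and Vergara Merino \cite{DHV24} obtained asymptotic normality for experiments randomized by the cube method when the regression of the outcomes on the balancing variables is linear. They conjectured that linearity can be dropped.
\end{enumerate}
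Under a linear model the balancing equations cancel the regression function, and only independent noise remains. Without such a model the behavior of the algorithm itself has to be understood.

\begin{question}\label{question}
Is the Horvitz--Thompson estimator asymptotically normal under the cube method, for a general set of balancing variables and an arbitrary study variable? If so, what is its variance?
\end{question}

We answer Question \ref{question} for the fast algorithm in random order. The estimation error is a martingale, so the issue is a law of large numbers for its quadratic variation. This is not automatic, because the algorithm does not forget its past. It carries at most $p$ undecided units, where $p$ is the number of constraints, and their fractional values record exactly the imbalance left by all earlier decisions. Their evolution is a Markov chain with a conserved quantity and no evident contraction. We show that the chain has exactly one invariant law for each value of the conserved quantity (Theorem \ref{thm:invariant}). The central limit theorem (Theorem \ref{thm:clt}) follows from this.

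The proof rests on a counting argument. There is room for only $p$ undecided units, and suitable newcomers can be made to claim all $p$ places. The older units must then either leave or keep moving, and a bounded martingale cannot keep moving. This lets us steer two copies of the chain towards each other. We combine it with two classical devices: the averaging argument of Krylov and Bogolyubov, and the use of a reachable point and a continuous component to prove uniqueness, as in \cite[Chapter 6]{MT09}.

We also show that the formula of \cite{DT05} is not asymptotically exact, replace it by a consistent estimator, and prove a Donsker theorem. The results have limits. The number of constraints is fixed, the sampling fraction does not tend to zero, and the limiting law of the balancing variables must satisfy a nonsingularity condition, which we verify for the usual kinds of data.

Section \ref{section:designs} describes the design and the assumptions. Section \ref{section:theory} states the limit theorems, and Section \ref{section:applications} applies them to confidence intervals and randomized experiments. Sections \ref{section:proof_theory}--\ref{section:ancillary} contain the proofs.

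\subsection{Notation}

We write $\abs{\cdot}$ for the maximum norm, $\pnorm{\cdot}{2}$ for the Euclidean norm, $\rightsquigarrow$ for weak convergence and $d_{\mathrm{BL}}$ for the bounded Lipschitz distance between laws. Function classes are countable.

Let $L$ be a linear subspace of $\R^p$ and $\mathcal{Y}$ a Polish space. A Borel set $B\subset\mathcal{Y}\times\R^p$ is \emph{$L$-null} if $\{x\in L:(y,s+x)\in B\}$ has Lebesgue measure zero in $L$ for every $(y,s)$. A finite measure is \emph{$L$-smooth} if it vanishes on all $L$-null sets. If $L=\{0\}$, every measure is $L$-smooth. An $L$-smooth measure has a density with respect to the product of its image in $\mathcal{Y}\times(\R^p/L)$ and Lebesgue measure on $L$. Its translates by $x\in L$ therefore converge to it in total variation as $x\to0$.

\section{Sampling designs}\label{section:designs}

\subsection{Setup}

Let $\mathcal{Z}$ be a Polish space and $a:\mathcal{Z}\to\R^p$ a continuous map. For each $N$ the population consists of $N$ units. Unit $i$ has \emph{type} $\tau_i=(\pi_i,z_i)\in\mathcal{T}\equiv(0,1)\times\mathcal{Z}$, where $\pi_i$ is its inclusion probability, and it has \emph{vector} $a_i\equiv a(z_i)$. Dependence on $N$ is suppressed. We seek inclusion indicators $\xi_i$ with $\E\xi_i=\pi_i$ and $\sum_i\xi_ia_i\approx\sum_i\pi_ia_i$. Thus the balancing variables are $\pi_ia_i$, and a constant coordinate of $a$ fixes the sample size. For a study variable $y_i$ put $h_i\equiv y_i/\pi_i$. The error of the Horvitz--Thompson estimator of $\sum_iy_i$ is $\sum_i(\xi_i-\pi_i)h_i$.

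The algorithm puts the units in uniformly random order and relabels them $1,\ldots,N$. It then updates a vector of \emph{values} $v(t)\in[0,1]^N$, starting from $v_i(0)=\pi_i$. A unit is \emph{decided} once its value is $0$ or $1$. Let $W_t$ be the set of undecided units among $1,\ldots,t$ after step $t$. Step $t$ is as follows.
\begin{itemize}
\item If the vectors $a_i$, $i\in W_{t-1}\cup\{t\}$, are linearly independent, then $v(t)=v(t-1)$.
\item Otherwise take $u\neq0$ supported on $W_{t-1}\cup\{t\}$ with $\sum_iu_ia_i=0$. Let $\lambda_+,\lambda_->0$ be the largest numbers with $v(t-1)\pm\lambda_\pm u\in[0,1]^N$. Set $v(t)=v(t-1)+\lambda_+u$ with probability $\lambda_-/(\lambda_++\lambda_-)$, and $v(t)=v(t-1)-\lambda_-u$ otherwise.
\end{itemize}
By induction the vectors indexed by $W_t$ are linearly independent. So $W_t$ has at most $p$ elements, and $u$ is unique up to a scalar. After step $N$, a landing phase rounds the values in $W_N$ by any rule with conditional mean $v(N)$. The result is $\xi$.

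This is the algorithm of \cite{CT06}, which works on the first $p+1$ undecided units of the list. When their vectors satisfy several relations, that algorithm leaves the choice open. We take the relation on the shortest initial segment, which is the one found by Gaussian elimination.

Given the order, $v(t)$ is a martingale and $\sum_iv_i(t)a_i$ is constant. Put $\Delta v_i(t)\equiv v_i(t)-v_i(t-1)$ and $D_t(h)\equiv\sum_ih_i\Delta v_i(t)$. At most $p+1$ values change in a step. Hence, as in \cite{Cha14}, the Cauchy--Schwarz inequality gives
\begin{align}\label{ineq:qv}
\E\sum_{t=1}^ND_t(h)^2\leq(p+1)\sum_{i=1}^N\pi_i(1-\pi_i)h_i^2.
\end{align}

The population is deterministic unless stated otherwise. Its limiting law is called $Q$. Let $\Lambda$ be the smallest closed subgroup of $\R^p$ that contains $a$ $Q$-almost surely. Let $\Gamma$ be the smallest one that contains both $a$ and $\pi a$ $Q$-almost surely. Let $L$ be the largest linear subspace in $\Lambda$.

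\begin{assumption}
We use the following conditions.

(A1) The empirical law of $\tau_1,\ldots,\tau_N$ converges weakly to a probability measure $Q$ on $\mathcal{T}$, $N^{-1}\sum_i\abs{a_i}^2\to Q\abs{a}^2<\infty$, and $Q(aa^\top)$ is invertible.

(A2) For each $k\leq p$, the rank of $(a(z_1),\ldots,a(z_k))$ is locally constant on $\mathcal{T}^k$ at $Q^k$-almost every point.

(A3) $a(\mathcal{Z})\subset\Lambda$. Moreover there are $r\geq1$, $\eta\in\{0,1\}^r$ and a Borel set $A\subset\mathcal{T}^r$ with $Q^r(A)>0$, such that the image of $Q^r|_A$ under the map $\sum_{k=1}^r(\pi_k-\eta_k)a_k$ is $L$-smooth.

(A4) $\pi_ia_i\in\Gamma$ for all $i$ and $N$.
\end{assumption}

(A2) says that linear relations that occur with positive probability are structural, as with indicator variables. (A3) says that a sum of several units has some density in the directions in which $a$ is not confined to a lattice. Under (A1) the groups $\R^p/\Lambda$ and $\R^p/\Gamma$ are compact, and $L$ is open in $\Lambda$. Condition (A4) is not needed for the main theorem, but it simplifies the conclusion.

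\subsection{Examples of sampling designs}

\begin{example}[Continuous and integer-valued variables]\label{ex:mixed}
Let $a=z=(z',z'')$, where $z'$ is integer-valued and $z''\in\R^{p''}$ has a density given $(\pi,z')$ under $Q$. Take $\mathcal{Z}=F\times\R^{p''}$, with $F$ the support of $z'$. For fixed integer parts each minor is a polynomial, so it vanishes either identically or on a null set. This gives (A2). A subgroup of $\R^{p''}$ that contains the differences of a set of positive measure is the whole space, by Steinhaus' theorem. Hence $L=\{0\}\times\R^{p''}$ and $a(\mathcal{Z})\subset\Lambda$. The rest of (A3) holds with $r=1$. The example includes purely categorical data, for which $p''=0$.
\end{example}

\begin{example}[Probabilities proportional to size]\label{ex:pps}
Let $\mathcal{Z}$ be a countable disjoint union of connected open subsets of Euclidean spaces. Suppose that under $Q$ each piece has positive mass and an absolutely continuous law, and that $a$ and $\pi$ are real-analytic functions of $z$ on each piece. Let $L_0$ be the span of all partial derivatives of $a$. Suppose that the values of $a$ modulo $L_0$ generate a discrete group; this is automatic if there is only one piece.

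Then (A2) holds because the minors are analytic. By analyticity we can also choose finitely many points of the support at which the derivatives of $a$ span $L_0$. Near these points, $\sum_ka(z_k)$ is a submersion onto a translate of $L_0$. Steinhaus' theorem gives $L_0\subset\Lambda$, and so $L=L_0$ and $a(\mathcal{Z})\subset\Lambda$. Next let $V$ be the span of the derivatives of $\pi a$ and $(\pi-1)a$, so that $V\supset L$. For suitable points of the support and suitable $\eta$, the map $\sum_k(\pi_k-\eta_k)a_k$ is locally a submersion onto a translate of $V$. This gives (A3).

The typical case has a size variable $w$ and covariates $x$ with a joint density, $\pi_i=nw_i/\sum_jw_j$ and $a=(1,1/w,x/w)$. The design then fixes the sample size and balances the population size and the total of $x$. The coordinate $1/w$ may be replaced by category indicators divided by $w$.
\end{example}

\begin{example}[Condition (A4)]
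Condition (A4) holds almost surely if the types are drawn independently from $Q$. Given (A3), it also holds if all the $\pi_i$ equal a number that does not depend on $N$. Finally, it holds for every population if $\pi$ is $Q$-almost surely irrational, for instance if its law is continuous. Indeed, if $\Gamma\neq\R^p$, there is $\beta\neq0$ such that $\beta^\top a$ and $\pi\beta^\top a$ are almost surely integers. By (A1), $\pi$ is then rational with positive probability.
\end{example}

\section{Theory}\label{section:theory}

\subsection{Central limit theorem}

A \emph{window} is a set $\omega$ of at most $p$ pairs $(\tau,v)\in\mathcal{T}\times(0,1)$ whose vectors are linearly independent. It is \emph{full} if it has $p$ elements. Its \emph{residual} is $s(\omega)\equiv\sum_{(\tau,v)\in\omega}va$. The units in $W_t$ form a window $\omega_t$, and the balancing equations give
\begin{align}\label{eqn:residual}
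s(\omega_t)-s(\omega_{t-1})\in\pi_ta_t+\Lambda.
\end{align}
One step of the algorithm, with the new type drawn from $Q$, defines a Markov kernel $\K$ on windows. By (\ref{eqn:residual}) this chain conserves the residual modulo $\Gamma$. The first theorem says that it conserves nothing else.

\begin{theorem}[Invariant law]\label{thm:invariant}
Suppose that (A1)--(A3) hold. For each coset $c\in\R^p/\Gamma$, there is exactly one $\K$-invariant probability measure $m_c$ under which $s(\omega)\in c$ almost surely.
\end{theorem}

\begin{definition}\label{def:sigma}
Let $(\tau,H)$ be a random pair with $\tau\sim Q$ and $\E H^2<\infty$. Draw a window from $m_c$ and a new type from $Q$. Give each of these units a mark $h_i$, drawn independently from the conditional law of $H$ given its type. Perform one step, and put
\begin{align*}
\sigma_c^2(H)\equiv\E\Big(\sum_ih_i\Delta v_i\Big)^2,\qquad\sigma^2(H)\equiv\sigma_0^2(H).
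\end{align*}
\end{definition}

The condition on the study variable is the following.

\smallskip
(H) The empirical law of the pairs $(\tau_i,h_i)$ converges weakly to the law of $(\tau,H)$, and $N^{-1}\sum_ih_i^2\to\E H^2<\infty$.

\begin{theorem}[Central limit theorem]\label{thm:clt}
Suppose that (A1)--(A3) and (H) hold. Then $c\mapsto\sigma_c^2(H)$ is continuous. Let $c_t$ be the coset of $\sum_{i\leq t}\pi_ia_i$ modulo $\Gamma$, and let $V_N\equiv N^{-1}\sum_{t=1}^N\sigma_{c_t}^2(H)$. Then
\begin{align}\label{eqn:lln}
\E\bigg\lvert\frac1N\sum_{t=1}^ND_t(h)^2-V_N\bigg\rvert\to0.
\end{align}
The $d_{\mathrm{BL}}$-distance between $\mathcal{N}(0,V_N)$ and the conditional law of $N^{-1/2}\sum_i(\xi_i-\pi_i)h_i$, given the order of the list, tends to zero in probability.

If (A4) also holds, then $V_N=\sigma^2(H)$ and
\begin{align*}
\frac1{\sqrt N}\sum_{i=1}^N(\xi_i-\pi_i)h_i\rightsquigarrow\mathcal{N}\big(0,\sigma^2(H)\big),
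\end{align*}
with convergence of the variance.
\end{theorem}

The quantity $V_N$ depends only on the ordered list, and it can be deterministic without (A4). For instance, suppose that $\pi_i=n/N$ and $a=(1,z'')$ in Example \ref{ex:mixed}. Then $c_t$ is the coset of $(tn/N,0)$, whatever the order, and so the estimator is asymptotically normal for every such sequence of sample sizes.

\subsection{The limiting variance}

The residual formula of \cite{DT05}, with weights $\pi_i(1-\pi_i)$, has the limit
\begin{align*}
\sigma_{\DT}^2(H)\equiv\min_{\beta\in\R^p}\E\big[\pi(1-\pi)(H-\beta^\top a)^2\big].
\end{align*}

\begin{proposition}\label{prop:variance}
Suppose that (A1)--(A3) hold, and let $\bar H\equiv\E[H|\tau]$. For every $c$:
\begin{enumerate}
\item $\sigma_c^2(H)\leq(p+1)\sigma_{\DT}^2(H)$.
\item $\sigma_c^2(H)=\E[\pi(1-\pi)(H-\bar H)^2]+\sigma_c^2(\bar H)$. In particular $\sigma_c^2(H)=\sigma_{\DT}^2(H)$ if $\bar H$ is a linear function of $a$.
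\item $\sigma_c^2(H)=0$ if and only if $H$ is almost surely a linear function of $a$.
\end{enumerate}
\end{proposition}

Outside the linear model the two variances can differ in either direction.

\begin{example}[The residual formula can be too small]\label{ex:small}
Let $p=1$, $a\equiv1$ and $q\geq3$ an integer. Half of the units are \emph{low}, with $\pi=1/q$ and $H=1$. The others are \emph{high}, with $\pi=1-1/q$ and $H=-1$. Then $\sigma_{\DT}^2(H)=(q-1)/q^2$.

Under $m_0$ the residual is uniform on $\{0,1/q,\ldots,(q-1)/q\}$. Let $\alpha_j$ be the probability that the undecided unit is low, given that its value is $j/q$. This value is reached by a low newcomer, which stays undecided with probability $1/j$, or by a high newcomer, which does so with probability $1/(q-j)$. Invariance therefore means that
\begin{align*}
2\alpha_j=\frac1j+\frac{j-1}{j}\alpha_{j-1}+\frac{q-j-1}{q-j}\alpha_{j+1},\qquad1\leq j\leq q-1.
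\end{align*}
The solution is $\alpha_j=(q+1-j)/(q+2)$. With $u=(1,-1)$, the product $\lambda_+\lambda_-$ equals $j/q^2$ for a low newcomer and $(q-j)/q^2$ for a high one. Hence
\begin{align*}
\sigma^2(H)=\frac2{q^3}\sum_{j=1}^{q-1}\big[j(1-\alpha_j)+(q-j)\alpha_j\big]=\frac{4(q+1)}{3(q+2)}\,\sigma_{\DT}^2(H).
\end{align*}
For large $q$, a nominal $95\%$ interval based on $\sigma_{\DT}^2$ has limiting coverage close to $91\%$.
\end{example}

\begin{example}[The residual formula can be much too large]
Let $\pi\equiv1/2$ and $H\equiv1$. Let $a$ be uniform on the $d\equiv p+1$ vectors $e_1,\ldots,e_p,-\sum_ke_k$, where $e_1,\ldots,e_p$ is the standard basis. Then $\sigma_{\DT}^2(H)=1/4$.

Starting from the empty window, all undecided values are $1/2$. If the vector of the newcomer is already in the window, the two copies are decided and $D_t=0$. If the newcomer completes the set of $d$ vectors, all the units are decided and $D_t=\pm d/2$. Otherwise nothing moves. So the window performs a simple random walk on $\{0,1\}^d$, which restarts at the origin when it hits the opposite corner. The mean hitting time of that corner is at least the mean return time $2^d$. Therefore $\sigma^2(H)\leq d^22^{-d}\sigma_{\DT}^2(H)$.
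\end{example}

\subsection{Uniform limit theorems}

We now take the super-population setting of \cite{HW21}. Let $(Y_i,Z_i)$ be i.i.d., let $P$ be the law of $Y_1$, and put $z_i=Z_i$. The $\pi_i$ may be any functions of $Z_1,\ldots,Z_N$ such that $\max_i\abs{\pi_i-\pi(Z_i)}\to0$ almost surely, for some measurable function $\pi(\cdot)$. Let $Q$ be the law of $(\pi(Z_1),Z_1)$. Write
\begin{align*}
\Prob_Nf\equiv\frac1N\sum_{i=1}^Nf(Y_i),\qquad\Prob_N^\pi f\equiv\frac1N\sum_{i=1}^N\frac{\xi_i}{\pi_i}f(Y_i).
\end{align*}

\begin{theorem}[Donsker theorem]\label{thm:donsker}
Suppose that (A1)--(A4) hold almost surely and that $\min_i\pi_i\geq\pi_0>0$. Let $\mathcal{F}$ be a $P$-Donsker class with $\sup_{f\in\mathcal{F}}\abs{Pf}<\infty$. Then, conditionally on the population, in probability,
\begin{align*}
\sqrt N(\Prob_N^\pi-\Prob_N)\rightsquigarrow\bar\G\quad\text{in }\ell^\infty(\mathcal{F}).
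\end{align*}
Here $\bar\G$ is a tight centered Gaussian process whose covariance is the polarization of $f\mapsto\sigma^2\big(f(Y)/\pi(Z)\big)$. Moreover $\sqrt N(\Prob_N^\pi-P)\rightsquigarrow\G+\bar\G$, where $\G$ is a $P$-Brownian bridge independent of $\bar\G$.
\end{theorem}

No condition is placed on the dependence between $Y$ and $Z$.

\section{Applications}\label{section:applications}

\subsection{Confidence intervals}

The variance $\sigma^2(H)$ rarely has a closed form, but it can be estimated by running the algorithm once more. Draw $N$ units with replacement from the observed sample, with probabilities proportional to $1/\pi_i$. Each copy keeps its type and its value $h_i$. Run steps $1,\ldots,N$ on this artificial list, let $D_t^\ast$ be the resulting increments $D_t(h)$, and put
\begin{align*}
\hat\sigma_N^2\equiv\frac1N\sum_{t=1}^N(D_t^\ast)^2.
\end{align*}
This combines the pseudo-population bootstrap with the idea, due to Breidt and Chauvet \cite{BC11}, of simulating the martingale differences.

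\begin{theorem}\label{thm:ci}
Suppose that (A1)--(A4) and (H) hold. Then $\hat\sigma_N^2\to\sigma^2(H)$ in probability. If $H$ is not almost surely a linear function of $a$, then
\begin{align*}
\frac1{\hat\sigma_N\sqrt N}\bigg(\sum_{i=1}^N\frac{\xi_i}{\pi_i}y_i-\sum_{i=1}^Ny_i\bigg)\rightsquigarrow\mathcal{N}(0,1).
\end{align*}
\end{theorem}

Intervals based on $\hat\sigma_N$ thus have the nominal limiting coverage. They require no second-order inclusion probabilities.

\subsection{Randomized experiments}

Let $(Y_i(1),Y_i(0),Z_i)$ be i.i.d., with square-integrable potential outcomes. Let the treatment indicators $\xi_i$ be drawn by the algorithm with $\pi_i=\pi(Z_i)\in[\pi_0,1-\pi_0]$, where $\pi_0>0$. Put
\begin{align*}
\hat\theta_N\equiv\frac1N\sum_{i=1}^N\bigg(\frac{\xi_iY_i(1)}{\pi_i}-\frac{(1-\xi_i)Y_i(0)}{1-\pi_i}\bigg),\qquad H\equiv\frac{Y(1)}{\pi(Z)}+\frac{Y(0)}{1-\pi(Z)}.
\end{align*}

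\begin{corollary}\label{cor:ate}
Suppose that (A1)--(A3) hold almost surely, and let $\theta\equiv\E[Y(1)-Y(0)]$. Then
\begin{align*}
\sqrt N(\hat\theta_N-\theta)\rightsquigarrow\mathcal{N}\big(0,\mathrm{Var}(Y(1)-Y(0))+\sigma^2(H)\big).
\end{align*}
\end{corollary}

For the fast algorithm, the normality found in \cite{DHV24} therefore persists without linearity. The variance, however, is in general no longer given by a regression residual.

\section{Proofs for Section \ref{section:theory}}\label{section:proof_theory}

The proofs use three results from Section \ref{section:ancillary}: an exponential inequality (Proposition \ref{prop:subgaussian}), an irreducibility property (Proposition \ref{prop:irreducible}) and a compactness property (Proposition \ref{prop:compact}).

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
Fix $p$ types in the support of $Q$ with linearly independent vectors. Integer combinations of these vectors lie in $\Gamma$. So each coset $c$ contains the residual of a window $\omega(c)$ built from some of these types. Run the chain from $\omega(c)$. Proposition \ref{prop:compact} gives a stationary chain with residual in $c$, which proves existence.

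Suppose there are two invariant laws with residual in $c$. The positive and negative parts of their difference are invariant, so there are two mutually singular ones, $m$ and $m'$. Under either law, let $\nu$ be the distribution of the residual in the torus $\R^p/\Lambda$. By (\ref{eqn:residual}), every character $\chi$ of the torus satisfies
\begin{align*}
\int\chi\,\mathrm{d}\nu\cdot\big(1-Q\chi(\pi a)\big)=0.
\end{align*}
If $Q\chi(\pi a)\neq1$, then $\int\chi\,\mathrm{d}\nu=0$. If $Q\chi(\pi a)=1$, then $\chi$ is trivial on $\Gamma$, and $\int\chi\,\mathrm{d}\nu=\chi(c)$. Thus $\nu$ is the same for $m$ and $m'$. We can therefore couple $\omega\sim m$ and $\omega'\sim m'$ so that $s(\omega)-s(\omega')\in\Lambda$.

Choose a Borel set $E$ with $m(E)=1$ and $m'(E)=0$. Let $E_1$ be the set of windows from which the chain almost surely stays in $E$ at all times $t\geq0$. Define $E_2$ in the same way from the complement of $E$. These sets are disjoint and absorbing, and $m(E_1)=m'(E_2)=1$. The coupling now contradicts Proposition \ref{prop:irreducible}.
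\end{proof}

We can make the mark part of the type, by replacing $\mathcal{Z}$ with $\mathcal{Z}\times\R$ and $Q$ with the law of $(\tau,H)$. This changes neither $\Lambda$ nor $\Gamma$, and it preserves (A1)--(A3) when (H) holds. The algorithm does not look at the marks. So the marked window in Definition \ref{def:sigma} is invariant for the enlarged chain, and it is the unique invariant law on the coset $c$.

\begin{proof}[Proof of Proposition \ref{prop:variance}]
Let $\phi\geq0$ be a bounded function of the marked type. In one step, the conditional mean of $v_i(1-v_i)$ decreases by the conditional mean of $(\Delta v_i)^2$. The expected sum of $\phi_iv_i(1-v_i)$ over the window is the same before and after a stationary step, and the newcomer brings $\phi\,\pi(1-\pi)$. Hence
\begin{align}\label{eqn:sumrule}
\E\sum_i\phi_i(\Delta v_i)^2=\E[\phi\,\pi(1-\pi)].
\end{align}
By monotone convergence this holds for all $\phi\geq0$. Since $\sum_ia_i\Delta v_i=0$, we may subtract any $\beta^\top a$ from $H$. The Cauchy--Schwarz inequality and (\ref{eqn:sumrule}) then give (1).

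Given the types and the step, the differences between the marks and their conditional means are independent and centered. With (\ref{eqn:sumrule}) this gives (2).

For (3), Lemma \ref{lem:round} shows that a full window can be reached from every window. So $m_c$ gives positive mass to full windows. From a full marked window, the increment is a nonzero multiple of $H-\beta^\top a$. Here $(a,H)$ belongs to the newcomer, while $\beta$ solves $h_i=\beta^\top a_i$ on the window and is independent of the newcomer. If $\sigma_c^2(H)=0$, it follows that $H=\beta^\top a$ almost surely for some fixed $\beta$. The converse follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Work with marked types. Let $h^B$ and $H^B$ be the truncations of $h$ and $H$ to $[-B,B]$, so that $h^B$ is a bounded continuous function of the type. Let $T$ be uniform on $\{1,\ldots,N\}$ and independent of everything else.

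\emph{Step 1: continuity.} Run the chain $\K$ for $N$ steps from $\omega(c)$. By Proposition \ref{prop:compact} and uniqueness, $\E D_T(h^B)^2\to\sigma_c^2(H^B)$. Now let $c^{(j)}\to c$. Choose $N_j\geq j$ so that, for the run of length $N_j$ from $\omega(c^{(j)})$, this expectation is within $1/j$ of $\sigma^2_{c^{(j)}}(H^B)$. Apply Proposition \ref{prop:compact} to this sequence of runs. Every limit is stationary with residual in $c$, so $\sigma^2_{c^{(j)}}(H^B)\to\sigma_c^2(H^B)$. By Proposition \ref{prop:variance}(1),
\begin{align}\label{ineq:truncation}
\sup_c\abs{\sigma_c(H)-\sigma_c(H^B)}^2\leq(p+1)\E(H-H^B)^2\to0\qquad(B\to\infty).
\end{align}
So $c\mapsto\sigma_c^2(H)$ is continuous.

\emph{Step 2: the quadratic variation.} Return to the population in random order. By (\ref{eqn:residual}), $c_t$ is the coset of $s(\omega_t)$. The variables $X_t\equiv D_t(h^B)^2-\sigma_{c_t}^2(H^B)$ are uniformly bounded. Put $X_t=0$ for $t>N$. For fixed $n$,
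\begin{align}\label{ineq:blocks}
\E\bigg\lvert\frac1N\sum_{t=1}^NX_t\bigg\rvert\leq\E\bigg\lvert\frac1n\sum_{t=1}^nX_{T+t}\bigg\rvert+O(n/N).
\end{align}
By Proposition \ref{prop:compact} and Step 1, every subsequence has a further subsequence along which the right side converges, for all $n$, to the same expression for a stationary chain. In that chain the coset $c$ of the residual does not change. Given $c$, the law of the window is invariant, so it equals $m_c$. By uniqueness the chain is ergodic given $c$, and then $X_t$ has conditional mean zero. By the ergodic theorem the limit of the right side of (\ref{ineq:blocks}) tends to zero as $n\to\infty$. This proves (\ref{eqn:lln}) for $h^B$.

By (\ref{ineq:qv}) and (H),
\begin{align*}
\limsup_N\frac1N\E\sum_tD_t(h-h^B)^2\leq(p+1)\E(H-H^B)^2.
\end{align*}
Together with (\ref{ineq:qv}), (\ref{ineq:truncation}) and the Cauchy--Schwarz inequality, this gives (\ref{eqn:lln}) for $h$.

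\emph{Step 3: the limit law.} Condition (H) implies that $\max_i\abs{h_i}=o(\sqrt N)$. Hence $\max_t\abs{D_t(h)}=o(\sqrt N)$, and the landing phase contributes at most $p\max_i\abs{h_i}=o(\sqrt N)$. We use the following form of the martingale central limit theorem \cite[Theorem 3.2]{HH80}. If martingale differences are bounded by constants tending to zero, and their sum of squares converges in probability to a constant $V$, then their sum converges weakly to $\mathcal{N}(0,V)$.

By (\ref{eqn:lln}) there are sets of orders, with probability tending to one, on which the conditional version of the expectation in (\ref{eqn:lln}) tends to zero uniformly. Take any sequence of orders from these sets, and any subsequence along which the bounded numbers $V_N$ converge. The martingale central limit theorem applies along it. This proves the conditional statement.

Under (A4) we have $c_t=0$ for all $t$. The variance converges by (\ref{eqn:lln}) and the orthogonality of martingale differences.
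\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:donsker}]
Fix $f_1,\ldots,f_k\in\mathcal{F}$. By the strong law of large numbers, almost surely (H) holds with $h_i=f(Y_i)/\pi_i$ for every $f$ in their span. Theorem \ref{thm:clt} and the Cram\'er--Wold device give conditional finite-dimensional convergence.

For equicontinuity we follow the sub-Gaussian route of \cite{Pop26}. Let $\mathcal{F}_\delta$ be the set of differences of members of $\mathcal{F}$ with $L_2(P)$-norm at most $\delta$. Let $g_i$ be independent standard normal variables. Talagrand's comparison theorem \cite[Section 2.10]{Tal21} says that if the increments of a process are sub-Gaussian with respect to the metric of a Gaussian process, then its expected supremum is at most a constant times that of the Gaussian process. We apply it given the population, using Proposition \ref{prop:subgaussian}. This yields
\begin{align*}
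\E\sup_{f\in\mathcal{F}_\delta}\abs{\sqrt N(\Prob_N^\pi-\Prob_N)f}\leq\frac{C\sqrt p}{\pi_0}\bigg(\delta+\E\sup_{f\in\mathcal{F}_\delta}\bigg\lvert\frac1{\sqrt N}\sum_{i=1}^Ng_i\big(f(Y_i)-Pf\big)\bigg\rvert\bigg),
\end{align*}
with $C$ an absolute constant. For a Donsker class, the last expectation tends to zero as $N\to\infty$ and then $\delta\to0$; see Lemma 2.9.1 and the proof of Theorem 2.9.2 in \cite{VW96}. The class $\mathcal{F}$ is totally bounded in $L_2(P)$. Approximation by finite nets therefore shows that the $d_{\mathrm{BL}}$-distance between the conditional law and that of $\bar\G$ tends to zero in probability.

Finally, $\sqrt N(\Prob_N-P)$ is a function of the population, and the conditional limit is not random. So the two processes converge jointly to independent limits.
\end{proof}

\section{Proofs for Section \ref{section:applications}}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
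Let $\phi$ be a bounded continuous function of $(\tau,h)$, or one of $\abs{a}^2$ and $h^2$. We claim that $N^{-1}\sum_i\xi_i\phi_i/\pi_i\to\E\phi$ in probability. For the units with $\pi_i\geq\epsilon$ and $\abs{\phi_i}\leq1/\epsilon$, the variance of the contribution tends to zero by Proposition \ref{prop:subgaussian}. The other units contribute at most the sum of their $\abs{\phi_i}/N$ in absolute mean. By tightness and uniform integrability this is small when $\epsilon$ is small. The claim follows.

In particular $N^{-1}\sum_i\xi_i/\pi_i\to1$. The same truncation, with Chebyshev's inequality given the sample, shows that the average of $\phi$ over the artificial list tends to $\E\phi$ in probability. Weak convergence is determined by countably many $\phi$. So every subsequence has a further subsequence along which the artificial population almost surely satisfies (A1) and (H). It satisfies (A4) because its units are copies of population units. Given its composition, its order is uniformly random. Now (\ref{eqn:lln}) gives $\hat\sigma_N^2\to\sigma^2(H)$ in probability. The second claim follows from Theorem \ref{thm:clt} and Proposition \ref{prop:variance}(3).
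\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ate}]
Put $h_i=Y_i(1)/\pi_i+Y_i(0)/(1-\pi_i)$. Then
\begin{align*}
\hat\theta_N=\frac1N\sum_i\big(Y_i(1)-Y_i(0)\big)+\frac1N\sum_i(\xi_i-\pi_i)h_i.
\end{align*}
Conditions (A4) and (H) hold almost surely. Apply Theorem \ref{thm:clt} to the second term given the population, and the classical central limit theorem to the first.
\end{proof}

\section{Ancillary results}\label{section:ancillary}

The first result holds for every population and every order. The potential function in its proof is adapted from Bansal \cite{Ban19}.

\begin{proposition}\label{prop:subgaussian}
For all $x\in\R^N$,
\begin{align*}
\E\exp\Big(\sum_ix_i(\xi_i-\pi_i)\Big)\leq\exp\big(3(p+1)\pnorm{x}{2}^2\big).
\end{align*}
\end{proposition}

\begin{proof}
Let $\kappa=2(p+1)$, and suppose first that $\abs{x}\leq1/\kappa$. Put
\begin{align*}
\Phi(v)\equiv\exp\Big(\sum_ix_iv_i+\kappa\sum_ix_i^2v_i(1-v_i)\Big),\qquad v\in[0,1]^N.
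\end{align*}
In a direction $u$ with at most $p+1$ nonzero coordinates,
\begin{align*}
\frac{\partial_u^2\Phi}{\Phi}=\Big(\sum_iu_ix_i\big(1+\kappa x_i(1-2v_i)\big)\Big)^2-2\kappa\sum_iu_i^2x_i^2\leq0.
\end{align*}
So $\Phi(v(t))$ is a supermartingale, and $\E\exp(\sum_ix_i(v_i(N)-\pi_i))\leq\exp(\kappa\pnorm{x}{2}^2/4)$. A coordinate with $\abs{x_i}>1/\kappa$ contributes at most $\abs{x_i}\leq\kappa x_i^2$ to the exponent. Hence the bound $\exp(\kappa\pnorm{x}{2}^2)$ holds for all $x$. The landing phase adds a conditionally centered term whose range has length at most $\sqrt p\,\pnorm{x}{2}$. By Hoeffding's lemma this costs a factor $\exp(p\pnorm{x}{2}^2/8)$.
\end{proof}

From now on (A1)--(A3) are in force. Call a tuple of types \emph{generic} if the rank of each of its sub-tuples is locally constant there. By (A2), an i.i.d.\ tuple from $Q$ is almost surely generic.

\begin{lemma}\label{lem:continuity}
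Consider $n$ units with types and values, such that unit $n$ is undecided and the other undecided units have independent vectors. Let a sequence of such inputs converge to an input whose types are generic and whose $n$-th value lies in $(0,1)$. Then the limit is again such an input, and the law of the values after step $n$ converges weakly to the corresponding law for the limit.
\end{lemma}

\begin{proof}
Eventually the same sets of vectors are independent as in the limit. Passing to a subsequence, we may assume that the set $S$ of undecided units is constant. It contains the set $S_0$ of undecided units of the limit, which gives the first claim. If the vectors in $S$ are independent, nothing moves in either case.

Otherwise $S$ contains a unique minimal dependent set $C$, and $n\in C$. The relation $u$, normalized by $u_n=1$, converges to a relation for the limit whose entries on $C$ are all nonzero. If $C\subset S_0$, then $\lambda_+$ and $\lambda_-$ converge to the positive step lengths of the limit. If $C\not\subset S_0$, the vectors in $S_0$ are independent and the limit does not move. In that case some value in $C$ tends to $0$ or $1$, so $\lambda_+\wedge\lambda_-\to0$. Since $\lambda_\pm\leq1$, the mean square $\lambda_+\lambda_-\pnorm{u}{2}^2$ of the step tends to zero.
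\end{proof}

By induction, the law of the values after any fixed number of steps is also continuous at generic types.

We now come to the counting argument. By (A1), (A2) and Fubini's theorem, we can fix \emph{reference types} $\tau_1^\ast,\ldots,\tau_p^\ast$ in the support of $Q$ with two properties. Their vectors are independent, and appending any number of i.i.d.\ types to them gives almost surely a generic tuple. An invertible linear map of $\R^p$ changes neither the algorithm nor the assumptions, so we take their vectors to be the standard basis $e_1,\ldots,e_p$. Put
\begin{align*}
\rho\equiv\min_k\big(\pi_k^\ast\wedge(1-\pi_k^\ast)\big),\qquad\gamma\equiv\frac{\rho^2}{64p},\qquad0<\delta\leq\frac{\rho}{8(2p+1)}.
\end{align*}
Let $C_k$ be an open neighborhood of $\tau_k^\ast$, of diameter at most $\delta$, on which $\abs{\pi-\pi_k^\ast}\leq\delta$ and $\abs{a-e_k}\leq\delta$.

We will feed units with types in $C_k$ to the algorithm and give them the \emph{label} $k$. Units without a label are \emph{foreign}. Let $S_k$ be the sum of the current values of all units with label $k$, decided or not. A \emph{round} feeds one new unit with label $k$ for each $k$ such that $\mathrm{dist}(S_k,\Z)<\rho/2$ at the start of the round. It thus has at most $p$ steps. The types may be chosen in $C_k$ in any way that does not anticipate later steps. A window is \emph{clean} if it consists of one unit with each label, and all its values lie in $[\rho/4,1-\rho/4]$.

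\begin{lemma}\label{lem:round}
At the end of a round, either the window is clean, or the changes $\Delta_l$ of the values during the round satisfy
\begin{align}\label{ineq:move}
\sum_{l\text{ foreign}}\abs{a_l}^2\Delta_l^2\geq\gamma.
\end{align}
If the foreign units in the window have $\abs{a_l}\leq M$, the probability that the window is not clean after $R$ rounds is at most $pM^2/(4\gamma R)$.
\end{lemma}

\begin{proof}
Let $\tilde S_k$ be the initial value of $S_k$, plus $\pi_k^\ast$ if the round feeds label $k$. Then $\mathrm{dist}(\tilde S_k,\Z)\geq\rho/2$. Suppose that (\ref{ineq:move}) fails. At most $p$ foreign units move, so $\abs{\sum_{l\text{ foreign}}\Delta_la_l}\leq\rho/8$. At most $2p$ labelled units move, and $\sum_l\Delta_la_l=0$. The $k$-th coordinate of this equation shows that, at the end of the round,
\begin{align*}
\abs{S_k-\tilde S_k}\leq\rho/8+2p\delta+\delta\leq\rho/4.
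\end{align*}
So every $S_k$ is at distance at least $\rho/4$ from $\Z$, and every label has an undecided unit. The window has at most $p$ units. It therefore has exactly one with each label and no foreign one, and it is clean.

Once no foreign unit is left, every round ends with a clean window. So if the window is not clean after $R$ rounds, (\ref{ineq:move}) holds in all of them. The foreign values are martingales in $[0,1]$. The sum over all rounds of the left side of (\ref{ineq:move}) therefore has mean at most $pM^2/4$. Markov's inequality gives the bound.
\end{proof}

A Borel set $E$ of windows is \emph{absorbing} if $\K(\omega,E)=1$ for all $\omega\in E$.

\begin{proposition}\label{prop:irreducible}
If $E_1$ and $E_2$ are disjoint absorbing sets, there are no windows $\omega\in E_1$ and $\omega'\in E_2$ with $s(\omega)-s(\omega')\in\Lambda$.
\end{proposition}

\begin{proof}
We will use modified feeds of bounded length, in which each type is drawn from a law that may depend on the past and is absolutely continuous with respect to $Q$. An event with positive probability under such a feed has positive probability under the i.i.d.\ feed. In rounds we draw from $Q(\cdot\,|C_k)$. Suppose that $\omega$ and $\omega'$ exist.

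\emph{Step 1: bringing the two chains close.} Run chains from $\omega$ and $\omega'$ with the same feed and independent choices of direction. Almost surely they stay in $E_1$ and $E_2$, and their residuals continue to differ by an element of $\Lambda$. The initial units are foreign. A \emph{cleaning} consists of $R$ rounds determined by the first chain, followed by $R$ rounds determined by the second. Both chains receive all the units.

Fix $0<\epsilon<\rho/24$. If the initial units are decided with outcomes $\xi_l$ and $\xi_l'$, put
\begin{align*}
b\equiv s(\omega)-s(\omega')-\sum_{l\in\omega}\xi_la_l+\sum_{l\in\omega'}\xi_l'a_l\in\Lambda.
\end{align*}
There are finitely many possible values of $b$. The vectors of the types in the support of $Q$ generate a dense subgroup of $\Lambda$. So for each $b$ we can choose signs $\varsigma_1,\ldots,\varsigma_m$ and open sets of types $O_1,\ldots,O_m$, of positive $Q$-measure, such that
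\begin{align*}
\Big\lvert b-\sum_{i=1}^m\varsigma_ia_i\Big\rvert\leq2\epsilon\qquad\text{whenever }\tau_i\in O_i\text{ for all }i.
\end{align*}
We may also arrange that $\abs{a}$ is bounded above and $\pi(1-\pi)$ is bounded below on these sets.

Perform a cleaning, which determines $b$ if it decides all the initial units. Then, for $i=1,\ldots,m$, feed a foreign unit with type in $O_i$ and perform another cleaning. Let $v$ and $v'$ be the values of this unit in the two chains. The products $v(1-v')$ and $v'(1-v)$ are martingales started at $\pi(1-\pi)$. By Lemma \ref{lem:round}, the cleaning decides the unit in both chains except with probability $O(1/R)$. So, if $R$ is large, its outcomes satisfy $\xi_i-\xi_i'=\varsigma_i$ with positive conditional probability. The choice of $R$ does not depend on $\delta$. Finish with one more round for the first chain, which leaves its window clean.

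With positive probability all of this succeeds. Subtracting the balancing equations of the two chains then gives
\begin{align*}
\sum_{l\text{ labelled}}(v_l-v_l')a_l=b-\sum_{i=1}^m\varsigma_ia_i.
\end{align*}
The number of labelled units is at most some $n_1$ that does not depend on $\delta$. Take $\delta\leq\epsilon/n_1$. Then $\abs{S_k-S_k'}\leq3\epsilon$ for all $k$. Hence the second window also has exactly one unit with each label, and its values are within $3\epsilon$ of those of the first.

Let $\epsilon\to0$ along a suitable sequence. We obtain full windows $\omega_j\in E_1$ and $\omega_j'\in E_2$ with $s(\omega_j)-s(\omega_j')\in\Lambda$. Both sequences converge, unit by unit, to the same window $\omega^\ast=\{(\tau_k^\ast,v_k^\ast):k\leq p\}$, with $v_k^\ast\in[\rho/4,1-\rho/4]$.

\emph{Step 2: a smooth component.} Take $r$, $\eta$ and $A$ from (A3). Shrinking $A$, we may assume that on it the vectors are bounded and the probabilities are bounded away from $0$ and $1$. Start from $\omega^\ast$, regard its units as foreign, and perform $R$ rounds. Then feed $r$ foreign units with joint law $Q^r(\cdot\,|A)$, each followed by $R$ rounds. Let $R$ be large. By Lemma \ref{lem:round} and the martingale property, with positive probability every series of rounds ends with a clean window and these $r$ units are decided as $\eta_1,\ldots,\eta_r$.

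A \emph{pattern} of length $n$ says, for each of the $p$ initial and $n$ new units, whether it ends at $0$, at $1$ or undecided. For a full window $\tilde\omega$ and a feed $\boldsymbol\tau\in\mathcal{T}^n$, let $\mathsf{p}(\tilde\omega,\boldsymbol\tau)$ be the probability of a given pattern. The procedure above has finitely many possible lengths and patterns. So there are $n$, positions $k_1<\cdots<k_r$ and a pattern with the following properties. All the initial units are decided, unit $k_i$ ends at $\eta_i$ for each $i$, exactly $p$ units are undecided, and the measure
\begin{align*}
\mu(\mathrm{d}\boldsymbol\tau)\equiv\mathbf{1}_A(\tau_{k_1},\ldots,\tau_{k_r})\,\mathsf{p}(\omega^\ast,\boldsymbol\tau)\,Q^n(\mathrm{d}\boldsymbol\tau)
\end{align*}
is not zero. Let $I$ be the set of undecided new units in this pattern, and $J$ the set of new units that end at $1$. Put
\begin{align*}
\Psi(\boldsymbol\tau)\equiv\Big((\tau_i)_{i\in I},\ \sum_{i=1}^n\pi_ia_i-\sum_{i\in J}a_i\Big).
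\end{align*}
Fix the types outside the positions $k_1,\ldots,k_r$. The first component of $\Psi$ is then constant, and the second is a translate of the sum in (A3). Hence the image of $\mathbf{1}_AQ^n$ under $\Psi$ is $L$-smooth. So is the image $\nu$ of $\mu$.

\emph{Step 3: overlap.} Since at most $p$ units can be undecided, an outcome has our pattern if and only if its values in $I$ lie in $(0,1)$ and its other values are at distance less than $1/2$ from the prescribed ones. This is an open condition. By Lemma \ref{lem:continuity} and the choice of the reference types,
\begin{align}\label{ineq:lsc}
\liminf_{\tilde\omega\to\omega^\ast}\mathsf{p}(\tilde\omega,\boldsymbol\tau)\geq\mathsf{p}(\omega^\ast,\boldsymbol\tau)\qquad\text{for }Q^n\text{-almost every }\boldsymbol\tau.
\end{align}
Define $\nu_{\tilde\omega}$ like $\nu$, with $\mathsf{p}(\omega^\ast,\boldsymbol\tau)\wedge\mathsf{p}(\tilde\omega,\boldsymbol\tau)$ in place of $\mathsf{p}(\omega^\ast,\boldsymbol\tau)$. By (\ref{ineq:lsc}), $\nu_{\tilde\omega}\to\nu$ in total variation as $\tilde\omega\to\omega^\ast$.

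A full window is determined by its types and its residual. If the run from $\tilde\omega$ produces our pattern, these data are $\Psi(\boldsymbol\tau)$ with the second component shifted by
\begin{align*}
\vartheta(\tilde\omega)\equiv s(\tilde\omega)-\sum_{l\in\tilde\omega\text{ ending at }1}a_l.
\end{align*}
Thus $\K^n(\tilde\omega,\cdot)$ dominates the translate of $\nu_{\tilde\omega}$ by $\vartheta(\tilde\omega)$. The difference $\vartheta(\omega_j)-\vartheta(\omega_j')$ lies in $\Lambda$ and tends to zero, so it eventually lies in $L$. Since $\nu$ is $L$-smooth, the translates that belong to $\omega_j$ and $\omega_j'$ are at total variation distance tending to zero. Their masses tend to that of $\nu$, which is positive. So $\K^n(\omega_j,\cdot)$ and $\K^n(\omega_j',\cdot)$ are not mutually singular for large $j$. But they are carried by $E_1$ and $E_2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:compact}
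Consider runs of the algorithm of lengths $N\to\infty$, started from deterministic windows whose vectors are uniformly bounded. Suppose that the lists are either i.i.d.\ from $Q$, or randomly ordered populations satisfying (A1). Let $T$ be uniform on $\{1,\ldots,N\}$ and independent of the run. Then every subsequence has a further subsequence with the following property. There is a stationary chain with kernel $\K$ such that, for every bounded continuous function $h$ of the type, the process
\begin{align*}
\big(s(\omega_{T+t})\bmod\Lambda,\ D_{T+t}(h)\big)_{t\in\Z}
\end{align*}
converges in finite-dimensional distributions to the corresponding process of that chain.
\end{proposition}

\begin{proof}
Times outside $\{1,\ldots,N\}$ occur with vanishing probability, and we fill them in arbitrarily. We use two properties of the lists. First, for fixed $t$, the conditional law of $\tau_{T+t}$ given $T$ and the past converges weakly to $Q$ in probability. For a population this law is the empirical law of the units not yet read. These form a simple random sample whose size tends to infinity in probability. Second, by uniform integrability,
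\begin{align*}
\epsilon(M)\equiv\limsup_N\frac1N\E\sum_{i=1}^N(1+\abs{a_i}^2)\mathbf{1}_{\abs{a_i}>M}\to0\qquad(M\to\infty).
\end{align*}

Fix the open sets $C_k$, and put $q_0\equiv\min_kQ(C_k)/2>0$. Over any fixed number of steps around $T$, the conditional probability of each $C_k$ is at least $q_0$ with probability tending to one. After changing the run on an event of vanishing probability, we may assume that it always is. Now suppose that an event concerning the next $n$ steps has conditional probability at least $1/2$ when rounds are fed, each type being drawn from its conditional law given the prescribed set $C_k$. Then the event has conditional probability at least $q_0^n/2$ for the actual list. Each time we use this fact, all the units currently in the window are foreign.

\emph{Step 1: the vectors in the window are tight.} Let $1\leq M<M'$, with $M'$ above the bound for the initial windows. Call a unit \emph{large} if $\abs{a_l}>M'$. Let $F(M,M')$ be the event that $\omega_T$ contains a large unit, but no unit with $M<\abs{a_l}\leq M'$. Put
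\begin{align*}
U_t\equiv\sum_{l\text{ large}}\Big(\abs{a_l}^2\Delta v_l(t)^2+\mathbf{1}\{l\text{ is decided at step }t\}\Big).
\end{align*}
The martingale property gives $\limsup_NN^{-1}\E\sum_{t\leq N}U_t\leq\epsilon(M')$.

On $F(M,M')$, feed $R\equiv\lceil pM^2/\gamma\rceil$ rounds. The foreign units that are not large contribute at most $pM^2/4$, in mean, to the sum over all rounds of the left side of (\ref{ineq:move}). So with probability at least $1/2$ there is a round in which they contribute less than $\gamma/2$. By Lemma \ref{lem:round}, either a large unit has been decided by the end of that round, or the large units contribute at least $\gamma/2$ in it. A round has at most $p$ steps. In both cases, therefore, $\sum_{t=T+1}^{T+pR}U_t\geq\gamma/(2p)$. Markov's inequality gives
\begin{align*}
\frac{q_0^{pR}}2\limsup_N\Prob\big(F(M,M')\big)\leq\frac{2p^2R}{\gamma}\,\epsilon(M').
\end{align*}
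So for each $M$ this probability is as small as we wish once $M'$ is large enough.

Choose $M_0<M_1<\cdots<M_p$ in turn so that the probabilities of the events $F(M_{k-1},M_k)$ are small. Suppose that $\omega_T$ has a unit with $\abs{a_l}>M_p$. It has at most $p-1$ other units, so one of the $p$ intervals $(M_{k-1},M_k]$ contains none of their norms. Hence one of the events $F(M_{k-1},M_k)$ occurs. This proves that the norms in $\omega_T$ are tight.

\emph{Step 2: the units in the window are recent.} Fix $\epsilon>0$. By Step 1 there is $M$ such that, for each fixed $t$, all the vectors in $\omega_{T+t}$ have norm at most $M$, except with limiting probability at most $\epsilon$. By Lemma \ref{lem:round} there is $n_0$ such that, from such a window, all the units present are decided within $n_0$ steps with conditional probability at least $q_1\equiv q_0^{n_0}/2$.

Divide the $kn_0$ steps up to $T$ into $k$ blocks. By Markov's inequality, at least half of the blocks start from such a window, except with limiting probability at most $2\epsilon$. So the limiting probability that $\omega_T$ contains a unit that arrived by time $T-kn_0$ is at most $2\epsilon+(1-q_1)^{k/2}$. Consequently
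\begin{align}\label{eqn:age}
\lim_{\ell\to\infty}\limsup_N\Prob\big(\omega_T\text{ contains a unit that arrived by time }T-\ell\big)=0.
\end{align}

\emph{Step 3: the limit.} The arrays $(\tau_{T+i},v_{T+i}(T+t))_{i\leq t}$, with $i,t\in\Z$, are tight in the product topology. Pass to a weakly convergent subsequence. The limit is invariant under shifts, because the laws of $T$ and $T+1$ are at total variation distance $1/N$. In the limit each new type has law $Q$ and is independent of the past. Having an undecided unit of age at least $\ell$ is an open condition, so (\ref{eqn:age}) holds for the limit as well.

Outside an event whose probability is controlled by (\ref{eqn:age}), a given step involves only the last $\ell$ units. In the limit their types are almost surely generic. By Lemma \ref{lem:continuity} and the continuous mapping theorem, the conditional law of the step passes to the limit, up to an error that vanishes as $\ell\to\infty$. So the windows of the limit form a stationary chain with kernel $\K$. Outside the same event, $s(\omega_t)\bmod\Lambda$ and $D_t(h)$ agree with continuous functions of the types and values of the last $\ell$ units. For the residual this uses $a(\mathcal{Z})\subset\Lambda$, which makes the decided units contribute zero. Hence these quantities converge too.
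\end{proof}

\end{document}
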